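\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\newcommand{\map}[1]{\xrightarrow{#1}}
\newcommand{\iso}{\cong}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\obst}{\mathrm{obst}}
\newcommand{\kk}{{\bm{k}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{bighypothesis}[bigtheorem]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

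\begin{document}
\title[A short proof of linear invariance]{A short proof of linear invariance for Kudla-Rapoport divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Howard's linear invariance theorem for intersections on unitary Rapoport-Zink spaces. The proof yields the invariance already in the derived category.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a quadratic field extension $\kk/\Q_p$, with ring of integers $\co_\kk$ and conjugation $\alpha\mapsto\overline{\alpha}$. Write $\breve{\co}_\kk$ for the integers of the completed maximal unramified extension of $\kk$, and $\breve{\F}$ for the residue field. The two embeddings $\co_\kk\to\breve{\co}_\kk$ are called $\varphi$ and $\overline{\varphi}$, the first being the inclusion.

\begin{bighypothesis}\label{hyp}
If $p=2$, then $\kk/\Q_p$ is unramified.
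\end{bighypothesis}

For $n\ge 2$ we consider the unitary Rapoport-Zink space
\[
M=M_{(1,0)}\times_{\Spf(\breve{\co}_\kk)}M_{(n-1,1)},
\]
formed using Kr\"amer's signature condition. It comes with an $n$-dimensional $\kk$-vector space $V$, whose nonzero vectors index the Kudla-Rapoport divisors $Z(x)\subset M$, and with a line bundle of modular forms $\omega$. The definitions are recalled in \S\ref{s:RZ} and \S\ref{s:bundles}. Writing $I_x\subset\co_M$ for the ideal sheaf of $Z(x)$, attach to every $x\in V$ a complex of line bundles in degrees $1$ and $0$:
\begin{equation}\label{complex}
C(x)=\begin{cases}
(I_x\hookrightarrow\co_M) & \text{if } x\neq 0,\\
(\omega\map{0}\co_M) & \text{if } x=0.
\end{cases}
\end{equation}
We prove the following statement, which reappears below as Theorem \ref{thm:invariance}. Its last assertion is the main theorem of Howard's paper \cite{How19}.

\begin{bigtheorem}\label{main}
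Let $r\ge 0$, and let $(x_1,\ldots,x_r)$ and $(y_1,\ldots,y_r)$ be tuples in $V$ with the same $\co_\kk$-span. Then
\[
C(x_1)\otimes\cdots\otimes C(x_r)\iso C(y_1)\otimes\cdots\otimes C(y_r)
\]
in the derived category of coherent $\co_M$-modules. In particular, the two sides have isomorphic homology sheaves in every degree.
\end{bigtheorem}

The vectors may be linearly dependent, or zero. Taking alternating sums of homology sheaves, we recover the consequence drawn in \cite{How19}.

\begin{bigcorollary}
The class of $C(x_1)\otimes\cdots\otimes C(x_r)$ in the Grothendieck group of coherent sheaves on $M$ is determined by $r$ and the $\co_\kk$-span of $x_1,\ldots,x_r$.
\end{bigcorollary}

For example, if $x\neq0$ then comparing $(x,x)$ with $(x,0)$ gives
\[
[\co_{Z(x)}\otimes^{\mathbf L}\co_{Z(x)}]=[\co_{Z(x)}]-[\omega|_{Z(x)}].
\]

\bigskip\noindent\textbf{Relation to earlier work.}
For linearly independent vectors and unramified $\kk/\Q_p$, linear invariance follows from an argument of Terstiege \cite[Proposition 3.2]{Ter}; see also \cite[\S 2.8]{LZ}. That argument needs the divisors to meet properly in pairs, so it covers neither self-intersections nor the ramified case.

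Howard's proof of the general case \cite[\S 5]{How19} lifts certain obstruction classes to local equations of the divisors, and uses the lifts to build local isomorphisms of Koszul complexes. He then estimates the effect of changing the lifts, constructs homotopies case by case, and glues the induced maps on homology. The same method is adapted to other settings in \cite[\S 5.4]{HM} and \cite{Chen}. A second approach is due to Madapusi \cite{Mad}, who works on Shimura varieties at primes of good reduction. He constructs special cycles as derived stacks, for which linear invariance is a consequence of the moduli interpretation.

Our proof uses no choices of lifts, no homotopies, no gluing, and no derived geometry. We take from \cite{How19} the line bundle $\omega$, the obstruction classes and their additivity, the reduction to elementary operations, and the idea of testing an inclusion of ideals at height one primes. Everything we need about these is proved here. Thus the statements in \S\ref{s:bundles} and \S\ref{s:deformation} are known, although the proofs are shortened and the period morphism is avoided. The new argument is the proof of Lemma \ref{lem:translation}. With the elementary Lemma \ref{lem:ideals}, it replaces \cite[Lemmas 5.2 and 5.3]{How19}.

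\bigskip\noindent\textbf{The idea of the proof.}
Up to quasi-isomorphism, tensoring with $C(x)$ is restriction to $Z(x)$. Theorem \ref{main} therefore reduces to finding, for $x\neq y$, an isomorphism of two-term complexes
\begin{equation}\label{intro translation}
C(x)|_{Z(x-y)}\iso C(y)|_{Z(x-y)}.
\end{equation}
Such an isomorphism is what the derived picture of \cite{Mad} leads one to expect, and in hindsight it can also be extracted from the estimates in \cite[Lemma 5.2]{How19}. The point of this paper is that one can simply write down its graph.

Suppose $x$ and $y$ are nonzero. The first thing to try is to match $f\in I_x$ with $g\in I_y$ whenever $f-g\in I_{x-y}$. If the divisors meet properly this works, because then $I_y\cap I_{x-y}=I_yI_{x-y}$. In general, put $J=I_x+I_y$. Deformation theory identifies the reduction modulo $J$ of each of the line bundles $I_x$, $I_y$, $I_{x-y}$ with $\omega/J\omega$, and we ask in addition that $f$, $g$, and $f-g$ have the same image there. The identity now required is
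\[
JI_y\cap JI_{x-y}=I_yI_{x-y},
\]
and this holds whether or not the intersection is proper.

\section{The moduli space and its special divisors}\label{s:RZ}

Let $S$ be an $\breve{\co}_\kk$-scheme on which $p$ is locally nilpotent. By a \emph{unitary $p$-divisible group} over $S$ we mean a $p$-divisible group with an $\co_\kk$-action and a principal polarization whose Rosati involution induces conjugation on $\co_\kk$. Two kinds will occur.
\begin{itemize}
\item Signature $(1,0)$: a unitary $p$-divisible group $X_0$ of dimension one, with $\co_\kk$ acting on $\Lie(X_0)$ through $\varphi$.
\item Signature $(n-1,1)$: a unitary $p$-divisible group $X$ of dimension $n$, together with an $\co_\kk$-stable local direct summand $F_X\subset\Lie(X)$ of rank $n-1$, with $\co_\kk$ acting on $F_X$ through $\varphi$ and on $\Lie(X)/F_X$ through $\overline{\varphi}$.
\end{itemize}
Choose supersingular objects $\bm X_0$ and $\bm X$ of these two kinds over $\breve{\F}$. The functor $M_{(n-1,1)}$ classifies objects $X$ of the second kind equipped with an $\co_\kk$-linear quasi-isogeny $\varrho$ from $X$ to $\bm X$ over $S\otimes_{\breve{\co}_\kk}\breve{\F}$ that preserves the polarizations up to $\Q_p^\times$. Isomorphisms are allowed to rescale the polarization by $\Z_p^\times$. In the same way, $M_{(1,0)}$ classifies pairs $(X_0,\varrho_0)$.

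We start from the same foundational result as \cite{How19}. Representability is due to Rapoport-Zink \cite[Theorem 3.25]{RZ}, and the local structure comes from the local models of Pappas \cite{Pap} and Kr\"amer \cite{Kra}. For $p=2$, see the appendix to \cite{RSZ}. This is the only use of Hypothesis \ref{hyp}.

\begin{proposition}\label{prop:regular}
The product $M$ of these two functors is a regular formal scheme, flat and locally formally of finite type over $\breve{\co}_\kk$.
\end{proposition}

In particular, $M$ is covered by open affines $\Spf(R)$ with $R$ a regular noetherian domain. Over such an open, coherent sheaves are the same as finite $R$-modules.

Set $V=\Hom_{\co_\kk}(\bm X_0,\bm X)[1/p]$. By supersingularity $\bm X$ is isogenous to $\bm X_0^n$, and by the Noether-Skolem theorem it is so $\co_\kk$-linearly. As $\kk$ is its own centralizer in the quaternion algebra $\End(\bm X_0)[1/p]$, we find that $\dim_\kk V=n$, that every basis of $V$ defines a quasi-isogeny $\bm X_0^n\to\bm X$, and that
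\begin{equation}\label{endomorphisms}
\End_{\co_\kk}(\bm X)[1/p]=\End_\kk(V).
\end{equation}

Given $x\in V$ and a point of $M(S)$, the quasi-homomorphism $\varrho^{-1}x\varrho_0$ extends uniquely to a quasi-homomorphism $X_0\to X$ over $S$, by rigidity \cite[Lemma 1.1.3]{Katz}. We call this extension $x$ as well.

\begin{definition}
Let $Z(x)\subset M$ be the locus over which $x:X_0\to X$ is a homomorphism, and let $I_x\subset\co_M$ be its ideal sheaf. For $x\neq0$ this locus is the \emph{Kudla-Rapoport divisor} of $x$.
\end{definition}

The locus is a closed formal subscheme by \cite[Proposition 2.9]{RZ}. Of course $I_0=0$. Since homomorphisms form an $\co_\kk$-module,
\begin{equation}\label{subadditive}
I_{ax+by}\subset I_x+I_y\qquad\text{for all } a,b\in\co_\kk \text{ and } x,y\in V.
\end{equation}
In particular $I_{ax}\subset I_x$, with equality if $a$ is a unit.

\section{The line bundle of modular forms}\label{s:bundles}

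From now on $(X_0,X)$ is the universal pair over $M$. For a $p$-divisible group $Y$, evaluating the covariant Grothendieck-Messing crystal on the base gives an exact sequence of vector bundles
\[
0\to\Fil(Y)\to D(Y)\to\Lie(Y)\to0 .
\]
The bundles $D(X_0)$ and $D(X)$ are locally free over $\co_\kk\otimes_{\Z_p}\co_M$, of ranks $1$ and $n$. Indeed, by Nakayama's lemma and a comparison of ranks it is enough to see that the Dieudonn\'e modules at closed points are free over $\co_\kk\otimes_{\Z_p}W(\breve{\F})$. This holds because they are $p$-torsion free, and the ring is a product of discrete valuation rings permuted transitively by Frobenius.

Write $\co_\kk=\Z_p[\beta]$, and put $T=\beta\otimes 1$, $b=\varphi(\beta)$, and $\overline{b}=\overline{\varphi}(\beta)$. In the ring
\[
\co_\kk\otimes_{\Z_p}\co_M=\co_M[T]/\big((T-b)(T-\overline{b})\big),
\]
the elements $\epsilon=T-\overline{b}$ and $\overline{\epsilon}=b-T$ are exchanged by the conjugation of $\co_\kk$. Each generates the annihilator of the other, and these two ideals are $\co_M$-module direct summands of rank one. The signature conditions read
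\begin{equation}\label{signature}
\overline{\epsilon}\,\Lie(X_0)=0,\qquad \overline{\epsilon}F_X=0,\qquad \epsilon\,\Lie(X)\subset F_X.
\end{equation}
The first of them gives
\begin{equation}\label{fil0}
\overline{\epsilon}D(X_0)=\Fil(X_0),
\end{equation}
because an inclusion between local direct summands of the same rank is an equality.

The polarization provides a perfect pairing $\langle\cdot,\cdot\rangle$ between $\Fil(X)$ and $\Lie(X)$, under which $\epsilon$ is adjoint to $\overline{\epsilon}$. The annihilator $F_X^\perp\subset\Fil(X)$ of $F_X$ is a rank one local direct summand of $D(X)$.

\begin{proposition}\label{prop:line}
We have $\epsilon\,\Fil(X)\subset F_X^\perp\subset\epsilon D(X)$, and
\[
L_X=\ker\big(\Lie(X)\map{\epsilon}\epsilon D(X)/F_X^\perp\big)
\]
is a rank one local direct summand of $\Lie(X)$ containing $\overline{\epsilon}\,\Lie(X)$.
\end{proposition}

\begin{proof}
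By \eqref{signature},
\begin{align*}
\langle\epsilon\,\Fil(X),F_X\rangle&=\langle\Fil(X),\overline{\epsilon}F_X\rangle=0,\\
\langle\overline{\epsilon}F_X^\perp,\Lie(X)\rangle&=\langle F_X^\perp,\epsilon\,\Lie(X)\rangle=0.
\end{align*}
The first line is the first inclusion. The second line places $F_X^\perp$ in the kernel of $\overline{\epsilon}$ on $D(X)$, which is $\epsilon D(X)$. Hence $L_X$ is the kernel of a surjection between vector bundles of ranks $n$ and $n-1$. It contains $\overline{\epsilon}\,\Lie(X)$ since $\epsilon\overline{\epsilon}=0$.
\end{proof}

\begin{definition}
Following \cite[Definition 3.4]{How19}, we set $\omega=\Fil(X_0)\otimes L_X^{-1}$.
\end{definition}

\section{First order deformations}\label{s:deformation}

We use Grothendieck-Messing theory \cite[Chapters IV and V]{Mes} in the following form. Let $S\subset\widetilde S$ be a square-zero thickening of schemes on which $p$ is locally nilpotent, endowed with the trivial divided powers, and let $Y$ and $Y'$ be $p$-divisible groups over $\widetilde S$. A homomorphism $f:Y_S\to Y'_S$ induces a map $\widetilde f:D(Y)\to D(Y')$, compatibly with sums, with composition, and with pullback along morphisms of such thickenings. It lifts to $\widetilde S$ if and only if $\widetilde f$ carries $\Fil(Y)$ into $\Fil(Y')$, and in that case $\widetilde f$ is the map induced by the lift. Working modulo the powers of an ideal of definition, we may apply this to closed formal subschemes of $M$.

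\begin{proposition}\label{prop:obstruction}
There are surjections of $\co_M$-modules
\[
\obst(x):\omega\to I_x/I_x^2,
\]
one for each $x\in V$, with the following property. If $x_1+x_2+x_3=0$ and $J=I_{x_1}+I_{x_2}+I_{x_3}$, then the three maps $\omega\to J/J^2$ induced by the $\obst(x_j)$ have sum zero.
\end{proposition}

\begin{proof}
Let $J$ be any coherent ideal containing $I_x$. Then $x$ is a homomorphism modulo $J$, and so induces an $\co_\kk$-linear map $\widetilde x:D(X_0)\to D(X)$ modulo $J^2$. By \eqref{fil0} and Proposition \ref{prop:line}, the resulting map $\Fil(X_0)\to\Lie(X)$ modulo $J^2$ lands in the local direct summand $L_X$. We may therefore regard it as a map
\[
\obst_J(x):\omega\to\co_M/J^2 .
\]
This is additive in $x$, and is the reduction modulo $J^2$ of $\obst(x)=\obst_{I_x}(x)$. The assertion about sums follows.

For a coherent ideal $K$ with $I_x^2\subset K\subset I_x$, the lifting criterion says that $\obst(x)$ vanishes modulo $K$ exactly when $x$ is a homomorphism modulo $K$, that is, exactly when $K=I_x$. So the image of $\obst(x)$ is $I_x/I_x^2$.
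\end{proof}

The next result goes back to \cite[Proposition 3.5]{KR}; compare \cite[Proposition 4.3]{How19}.

\begin{proposition}\label{prop:cartier}
If $x\neq0$ then $I_x$ is invertible, and $\obst(x)$ induces an isomorphism $\omega/I_x\omega\iso I_x/I_x^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:obstruction} and Nakayama's lemma, $I_x$ is locally principal. Once it is known to be invertible, the second claim follows, as a surjection of line bundles on $Z(x)$ is an isomorphism. So let $R$ be the completed local ring at a point $z\in M(\breve{\F})$. It is a domain, and it suffices to prove the vanishing of
\[
V_z=\{v\in V: I_{p^kv}R=0\text{ for some }k\ge 0\},
\]
which is a $\kk$-subspace of $V$ by \eqref{subadditive}.

First, $V_z\neq V$. Otherwise a suitable basis of $V$ would define an $\co_\kk$-linear isogeny $X_0^n\to X$ over $R$, and hence an isomorphism of Lie algebras over $R[1/p]$, a nonzero ring by flatness. This is impossible, because $\overline{\epsilon}$ kills $\Lie(X_0)$ and acts on $\Lie(X)/F_X$ as $b-\overline{b}\neq0$.

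It now suffices to show that $V_z$ is stable under $\End_\kk(V)$. Let $\dagger$ be the Rosati involution on \eqref{endomorphisms}. Any $g$ with $g^\dagger g=1$ acts on $M$ by $\varrho\mapsto g\varrho$, taking $Z(v)$ to $Z(gv)$. Apply this to $g=\exp(p^kA)$, where $A^\dagger=-A$ and $k$ is so large that $\varrho_z^{-1}g\varrho_z\in1+p\End(X_z)$. This automorphism of $X_z$ respects the $\co_\kk$-action and the polarization, and is trivial on $\Lie(X_z)$. Hence $g$ fixes $z$, and so preserves $V_z$. Therefore $A=p^{-k}\log(g)$ preserves $V_z$. Such elements $A$ span $\End_\kk(V)$ over $\kk$, since multiplication by $\beta-\overline{\beta}$ makes any $\dagger$-symmetric element skew.
\end{proof}

\section{Linear invariance}\label{s:invariance}

Recall the complexes $C(x)$ of \eqref{complex}. For a closed formal subscheme $Z\subset M$, we write $C(x)|_Z$ for the termwise tensor product $C(x)\otimes\co_Z$.

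\begin{theorem}\label{thm:invariance}
If $(x_1,\ldots,x_r)$ and $(y_1,\ldots,y_r)$ have the same $\co_\kk$-span in $V$, then
\[
C(x_1)\otimes\cdots\otimes C(x_r)\quad\text{and}\quad C(y_1)\otimes\cdots\otimes C(y_r)
\]
are joined by a chain of quasi-isomorphisms of complexes of coherent $\co_M$-modules. In particular, their homology sheaves are isomorphic in every degree.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:ideals}
If $I,I'\subset\co_M$ are invertible ideals with sum $J$, then
\[
JI\cap JI'=II'.
\]
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. For the other we may work in a regular domain $R$, with $I=(f)$ and $I'=(f')$. Let $h\in JI\cap JI'$. In the discrete valuation ring $R_{\mathfrak q}$ of a height one prime, $J$ becomes equal to $I$ or to $I'$, so one of $JI'$ and $JI$ becomes equal to $II'$. Thus $h/(ff')$ lies in every $R_{\mathfrak q}$. As $R$ is normal, it lies in $R$.
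\end{proof}

\begin{lemma}\label{lem:translation}
For distinct $x,y\in V$ there is an isomorphism of complexes
\[
C(x)|_{Z(x-y)}\iso C(y)|_{Z(x-y)}.
\]
\end{lemma}

\begin{proof}
If one of the vectors vanishes, say $y=0$, then both differentials are zero and the claim is the isomorphism $I_x/I_x^2\iso\omega/I_x\omega$ of Proposition \ref{prop:cartier}.

Otherwise $(x_1,x_2,x_3)=(x,-y,y-x)$ is a triple of nonzero vectors with sum zero. Put $I_j=I_{x_j}$. By \eqref{subadditive}, any two of these three ideals have the same sum $J$, and the complexes to be compared are
\[
(I_1/I_1I_3\to\co_M/I_3)\quad\text{and}\quad(I_2/I_2I_3\to\co_M/I_3).
\]
Inverting the isomorphism of Proposition \ref{prop:cartier} for $x_j$ and reducing modulo $J$, we obtain a surjection
\[
\theta_j:I_j\to\omega/J\omega\qquad\text{with kernel } JI_j .
\]
Let $N\subset I_1\oplus I_2\oplus I_3$ be the coherent subsheaf of triples satisfying
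\[
f_1+f_2+f_3=0,\qquad\theta_1(f_1)=\theta_2(f_2)=\theta_3(f_3).
\]
We claim that the two projections
\[
I_1/I_1I_3\longleftarrow N\longrightarrow I_2/I_2I_3
\]
are surjective and have the same kernel. This can be checked on sections over open affines, and the indices $1$ and $2$ play symmetric roles.

Given $f_1\in I_1$, choose $f_2\in I_2$ and $f_3\in I_3$ with $\theta_1(f_1)=\theta_2(f_2)=\theta_3(f_3)$. If $\eta\in\omega$ lifts this common value, then $f_j\equiv\obst(x_j)(\eta)$ modulo $JI_j$, and so Proposition \ref{prop:obstruction} gives
\[
f_1+f_2+f_3\in J^2=JI_2+JI_3 .
\]
We can therefore make the sum zero by altering $f_2$ and $f_3$ by elements of $\ker(\theta_2)$ and $\ker(\theta_3)$. This proves surjectivity.

Next let $(f_1,f_2,f_3)\in N$ with $f_1\in I_1I_3$. Then $\theta_1(f_1)=0$, whence $f_2\in JI_2$ and $f_3\in JI_3$. It follows that $f_2=-f_1-f_3$ also lies in $JI_3$, and so $f_2\in I_2I_3$ by Lemma \ref{lem:ideals}. This proves the claim.

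Consequently $f_1\mapsto-f_2$, for $(f_1,f_2,f_3)\in N$, is a well-defined isomorphism $I_1/I_1I_3\iso I_2/I_2I_3$. It commutes with the maps to $\co_M/I_3$ because $f_1+f_2=-f_3\in I_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
The two tuples define surjections from $\co_\kk^r$ onto the same free module. Both split, with free kernels of equal rank, so the tuples differ by an element of $\GL_r(\co_\kk)$. This group is generated by permutation, diagonal, and elementary matrices. Permuting the vectors, or scaling them by units, does not change the tensor product up to isomorphism. We may thus assume that $y_1=x_1+ax_2$ with $a\in\co_\kk$ and $ax_2\neq0$, and that $y_j=x_j$ for $j\ge2$.

As $Z(x_2)\subset Z(ax_2)=Z(x_1-y_1)$, Lemma \ref{lem:translation} provides the isomorphism in the middle of
\[
C(x_1)\otimes C(x_2)\longrightarrow C(x_1)|_{Z(x_2)}\iso C(y_1)|_{Z(x_2)}\longleftarrow C(y_1)\otimes C(x_2).
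\]
The outer arrows are induced by the quasi-isomorphism $C(x_2)\to\co_{Z(x_2)}$. Tensoring with a bounded complex of vector bundles preserves quasi-isomorphisms. Hence both arrows are quasi-isomorphisms, and they remain so after tensoring with $C(x_3)\otimes\cdots\otimes C(x_r)$.
\end{proof}

\begin{thebibliography}{How19}

\bibitem[Che24]{Chen}
R.~C. Chen, \emph{Co-rank $1$ arithmetic Siegel-Weil III: Geometric local-to-global}, arXiv:2405.01428.

\bibitem[How19]{How19}
B.~Howard, \emph{Linear invariance of intersections on unitary Rapoport-Zink spaces}, Forum Math. \textbf{31} (2019), 1265--1281. Numbering as in arXiv:1811.01482.

\bibitem[HM22]{HM}
B.~Howard and K.~Madapusi, \emph{Kudla's modularity conjecture on integral models of orthogonal Shimura varieties}, arXiv:2211.05108.

\bibitem[Kat81]{Katz}
N.~Katz, \emph{Serre-Tate local moduli}, Surfaces alg\'ebriques (Orsay, 1976--78), Lecture Notes in Math., vol.~868, Springer, 1981, 138--202.

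\bibitem[Kr\"a03]{Kra}
N.~Kr\"amer, \emph{Local models for ramified unitary groups}, Abh. Math. Sem. Univ. Hamburg \textbf{73} (2003), 67--80.

\bibitem[KR11]{KR}
S.~Kudla and M.~Rapoport, \emph{Special cycles on unitary Shimura varieties I. Unramified local theory}, Invent. Math. \textbf{184} (2011), 629--682.

\bibitem[LZ22]{LZ}
C.~Li and W.~Zhang, \emph{Kudla-Rapoport cycles and derivatives of local densities}, J. Amer. Math. Soc. \textbf{35} (2022), 705--797.

\bibitem[Mad22]{Mad}
K.~Madapusi, \emph{Derived special cycles on Shimura varieties}, arXiv:2212.12849.

\bibitem[Mes72]{Mes}
W.~Messing, \emph{The crystals associated to Barsotti-Tate groups: with applications to abelian schemes}, Lecture Notes in Math., vol.~264, Springer, 1972.

\bibitem[Pap00]{Pap}
G.~Pappas, \emph{On the arithmetic moduli schemes of PEL Shimura varieties}, J. Algebraic Geom. \textbf{9} (2000), 577--605.

\bibitem[RSZ21]{RSZ}
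M.~Rapoport, B.~Smithling, and W.~Zhang, \emph{On Shimura varieties for unitary groups}, Pure Appl. Math. Q. \textbf{17} (2021), 773--837.

\bibitem[RZ96]{RZ}
M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud., vol.~141, Princeton University Press, 1996.

\bibitem[Ter13]{Ter}
U.~Terstiege, \emph{Intersections of special cycles on the Shimura variety for $\mathrm{GU}(1,2)$}, J. Reine Angew. Math. \textbf{684} (2013), 113--164.

\end{thebibliography}

\end{document}
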